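\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\proof}{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\LARGE\bf THE KP EQUATION, PLEBANSKI AND\\[2mm]
$2+2$ $SU^*(\infty)$ YANG-MILLS INSTANTONS:\\[3mm]
TWO NO-GO THEOREMS}\\[5mm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
We answer, in the negative, the question whether the full
Kadomtsev-Petviashvili (KP) equation is a reduction of Plebanski's equation,
or of self-dual Yang-Mills (SDYM) theory with a finite-dimensional gauge
group or with the group $SU^*(\infty)$ of area-preserving diffeomorphisms.
The reduction is assumed to differentiate all three KP variables. First, any
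self-dual field built from finitely many derivatives of the KP tau function
is independent of the KP solution, up to a gauge transformation or an
isometry. This also holds for generalized self-duality equations in higher
dimensions. Second, if KP solutions are extracted from a reduction with
finitely many fields, their deformations obey an additional differential
equation and carry only as much freedom as functions of one variable. Both
theorems extend to superfields. Their conclusions fail for the dispersionless
KP equation and for the Moyal gauge algebra. We finally comment on the
proposed interpretation of $W$ gravity in terms of $SU^*(\infty)$ instantons.
\end{abstract}

\section{Introduction}

In [1,2] Castro proposed a correspondence between the KP equation and a
dimensional reduction of Plebanski's second heavenly equation, itself a
reduction of $SU^*(\infty)$ SDYM theory in $2+2$ dimensions. On it he based an
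interpretation of $W$ gravity, and the conjecture that a supersymmetric
$SU^*(\infty)$ self-dual theory in $3+3$ dimensions is the master theory of
supersymmetric integrable systems. His construction builds on that of Das,
Khviengia and Sezgin [3] and imposes $u_Y=\beta u_X$ on the KP field. The
solutions it reaches are therefore KdV solutions in the variable $X+\beta Y$.
The question left open is whether a better ansatz can remove such a
constraint. This is also a well-known test case for Ward's conjecture that
integrable equations are reductions of self-duality equations [4].

Much has been learned about it. KdV is a reduction of $SL(2)$ SDYM theory [5].
The dispersionless KP equation is a reduction of self-dual gravity [6]. The
full KP equation is obtained when the gauge potentials are differential
operators [7,8], and it has Moyal-algebra [9] and noncommutative Chern-Simons
[10] descriptions. Recently Li, Maruno and Zhang [11] obtained KP solutions
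from the $GL(2)$ SDYM hierarchy, subject to a squared-eigenfunction
constraint. They record the long-standing belief that operator-valued
potentials are needed for KP, and present their reduction as a contrast to it.
We know of no earlier proof of that belief for the unconstrained equation.

Here we prove it in both directions, and we include the infinite-dimensional
group of [1]. Theorem 1 concerns maps from KP solutions to self-dual fields:
every local map of this kind is trivial. Theorem 2 concerns maps from reduced
self-dual fields to KP solutions: every such map imposes an extra equation.
Thus the constraints in [1] and [11] cannot be removed by changing the ansatz,
adding fields or increasing the rank of the group.

The closest rigorous result is due to Calderbank and Kruglikov [12]. They show
that the planes of a dispersionless Lax pair with one spectral variable are
characteristic for the equation. For KP every plane containing $\p_x$ is
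characteristic. This includes the Lax planes
$\langle\p_x,\p_t-\lambda\p_y\rangle$ of the null reduction of SDYM, so the
ordinary symbol does not decide the question. We use a weighted symbol, which
sees the dispersion. The Koszul-complex argument on the linearized equation is
in the spirit of Vinogradov's two-line theorem and of Marvan's work on
zero-curvature representations [13]. The use of Liouville's theorem is that of
twistor theory [7], and the filtration argument in Theorem 2 is standard [14].

The letter is organized as follows. In Section 2 we fix the definitions, prove
the two theorems and show that they are sharp. In Section 3 we treat the
supersymmetric case and return to $W$ gravity.

\section{On $SU^*(\infty)$ instantons and the KP equation}

All objects are holomorphic and defined near a base point, so the signature
plays no role. In null coordinates $z^1,\dots,z^4$ the SDYM equations are
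\begin{equation}\label{sd}
[D_1,D_3]=0,\qquad [D_2,D_4]=0,\qquad [D_1,D_4]+[D_2,D_3]=0 .
\end{equation}
They say that $L_1=D_1+\lambda D_2$ and $L_2=D_3+\lambda D_4$ commute for all
$\lambda$. In each case of interest the $D_a$ are vector fields on a
finite-dimensional manifold $N$. Write $X_h=h_q\p_p-h_p\p_q$.

(i) For $SU^*(\infty)$, meaning the complexified Hamiltonian vector fields of a
surface $\Sigma$ with coordinates $q,p$, take $N=\C^4\times\Sigma$ and
$D_a=\p/\p z^a+X_{A_a}$.

(ii) For a finite-dimensional group $G$ take $N=\C^4\times G$, with $A_a$
acting by right-invariant vector fields.

(iii) For Plebanski's equation [15],
\begin{equation}\label{pleb}
\Omega_{pq}^2-\Omega_{pp}\Omega_{qq}+\Omega_{zq}-\Omega_{\tilde zp}=0,
\end{equation}
$N$ is the four-manifold itself, and $D_1=\p_z+X_{\Omega_p}$, $D_2=\p_p$,
$D_3=\p_{\tilde z}+X_{\Omega_q}$, $D_4=\p_q$. These form a null tetrad of the
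self-dual metric.

More generally, a {\it Lax system} is a set of commuting vector fields
$L_1(\lambda),\dots,L_n(\lambda)$ on $N$, with $L_j$ a polynomial of degree at
most $d_j$ in $\lambda$. We let $L_j(\infty)$ be the coefficient of
$\lambda^{d_j}$. This covers the SDYM hierarchy and Ward's higher-dimensional
equations with one spectral parameter [4].

The KP equation is
\begin{equation}\label{kp}
(4u_t-u_{xxx}-6uu_x)_x=3u_{yy}.
\end{equation}
With $u=2f_{xx}$, where $f$ is the logarithm of the tau function, it follows
from
\begin{equation}\label{tau}
4f_{xt}-f_{xxxx}-6f_{xx}^2-3f_{yy}=0 .
\end{equation}
Every argument below applies verbatim to either form.

Let $N$ have coordinates $(x,y,t,s)$, with $s\in\C^d$. The variables $s$
include all ignorable and internal coordinates. For a vector field $X$ on $N$,
let $\bar X$ be its part along $\p_x,\p_y,\p_t$. In cases (i)--(iii) we assume
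that the reduction is {\it nondegenerate}: the $\bar D_a$ span
$\langle\p_x,\p_y,\p_t\rangle$. This is automatic in case (iii). It is also
automatic in cases (i) and (ii) when $x,y,t$ are functions on spacetime.

\head{The weighted symbol.}
Give $\p_x,\p_y,\p_t$ the weights $1,2,3$ and the symbols $\xi,\eta,\omega$.
Functions and $s$-derivatives have weight zero. The {\it symbol} of an operator
is its part of highest weight. About any solution, the linearization of
(\ref{kp}) or (\ref{tau}) is $\ell v=0$, where
\begin{equation}\label{ell}
\ell=4\p_x\p_t-\p_x^4-3\p_y^2+(\mbox{terms of weight}\le2).
\end{equation}
Its symbol $\kappa=4\xi\omega-\xi^4-3\eta^2$ is irreducible over any field of
characteristic zero, being linear in $\omega$ with coprime coefficients.

Equations (\ref{kp}) and (\ref{tau}) can be solved for the fourth
$x$-derivative, so the Cauchy-Kovalevskaya theorem applies with data on
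$x={\rm const}$. Hence every local solution $v$ of $\ell v=0$ is tangent to a
family of KP solutions. Moreover, finitely many of the derivatives
\[
v_{ijk}=\p_x^i\p_y^j\p_t^kv,\qquad i\le3,
\]
can be prescribed freely at any point. All other derivatives of $v$ reduce to
these by (\ref{ell}), without increase of weight.

For a ring $\mathcal A$ of coefficient functions, let $\M(\mathcal A)$ be the
free $\mathcal A$-module with basis $v_{ijk}$, filtered by weight. A linear
differential identity that holds for all solutions $v$ is then an identity in
$\M(\mathcal A)$. The associated graded module is
\[
R=\mathcal A[\xi,\eta,\omega]/(\kappa),
\]
on which $\p_x,\p_y,\p_t$ act as $\xi,\eta,\omega$. If $\mathcal A$ is an
integral domain, so is $R$. We consider operators
\begin{equation}\label{nabla}
\nabla=X+B,\qquad X\mbox{ a vector field on }N,\quad
B\mbox{ an }r\times r\mbox{ matrix},
\end{equation}
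acting on $\M^r$ by the Leibniz rule. The Lie derivative along $X$, on tensors
of any type, has this form.

\head{Lemma 1.} {\it If $\mathcal A$ is an integral domain and $\bar X\ne0$,
then $\nabla$ is injective on $\M(\mathcal A)^r$.}

\proof The symbol of $\nabla$ is a nonzero scalar multiple of $\omega$, $\eta$
or $\xi$. It cannot annihilate the highest-weight part of a nonzero element,
because $R$ is a domain.\qed

\head{Lemma 2.} {\it Let $\F$ be a field of meromorphic functions closed under
differentiation. Let $\nabla_1,\nabla_2$ commute, and let $\bar X_1,\bar X_2$
span a plane over $\F$ other than $\langle\p_x,\p_y\rangle$. If
$a_1,a_2\in\M(\F)^r$ satisfy $\nabla_1a_2=\nabla_2a_1$, then
$a_i=\nabla_i\psi$ for some $\psi\in\M(\F)^r$.}

\proof Choose $g\in GL_2(\F)$ so that $X_i'=\sum_kg_i^kX_k$ are in reduced
echelon form. This means either
\[
\bar X_1'=\p_t+\alpha\p_x,\quad \bar X_2'=\p_y+\beta\p_x,
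\qquad\mbox{or}\qquad
\bar X_1'=\p_t+\alpha\p_y,\quad \bar X_2'=\p_x .
\]
Define $\nabla_i'$ and $a_i'$ with the same matrix, and put
$h^k=X_1'g_2^k-X_2'g_1^k$. Then
\[
[\nabla_1',\nabla_2']=\sum_kh^k\nabla_k,\qquad
\nabla_1'a_2'-\nabla_2'a_1'=\sum_kh^ka_k .
\]
The field $[X_1',X_2']=\sum h^kX_k$ has no component along the two pivot
directions, so $h^k=0$. We may therefore drop the primes. The symbols are now
$\omega$ and $\sigma$, where $\sigma$ is $\eta$ or $\xi$ and has weight $w$.

Suppose that $a_1$ has weight at most $k+3$ and $a_2$ has weight at most
$k+w$. Their parts $\hat a_1,\hat a_2$ of these weights obey
$\omega\hat a_2=\sigma\hat a_1$ in $R^r$. In
\[
R/(\omega)=\F[\xi,\eta]/(\xi^4+3\eta^2)
\]
neither $\xi$ nor $\eta$ is a zero divisor. Hence $\hat a_1=\omega\hat\psi$,
and so $\hat a_2=\sigma\hat\psi$, with $\hat\psi$ homogeneous of weight $k$.
Lift $\hat\psi$ to $\psi\in\M^r$ and subtract $\nabla_i\psi$ from $a_i$. The
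hypothesis is preserved and $k$ drops by one. Since there are no negative
weights, finitely many steps reduce both $a_i$ to zero.\qed

\head{Lemma 3.} {\it Let $\mathcal O$ be the ring of holomorphic germs at a
point where the coefficients of $\nabla$ and $\ell$ are holomorphic and
$\bar X$ does not vanish. If $\psi\in\M^r$ has meromorphic coefficients and
$\nabla\psi\in\M(\mathcal O)^r$, then $\psi\in\M(\mathcal O)^r$.}

\proof The ring $\mathcal O$ is factorial. Suppose a prime $\Delta$ occurs in
the denominators of $\psi$. Write $\psi=\Delta^{-m}\chi$ with $m\ge1$, where
$\chi$ has coefficients in the localization $\mathcal O_{(\Delta)}$ and is
nonzero modulo $\Delta$. Reducing
\[
\Delta^{m+1}\nabla\psi=\Delta\nabla\chi-m(X\Delta)\chi
\]
modulo $\Delta$ shows that $X\Delta=h\Delta$ for some $h\in\mathcal O$. So $X$
descends to a derivation of the residue field, and
$(\nabla-mh)\chi=\Delta^m\nabla\psi$ vanishes modulo $\Delta$. One component of
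$\bar X$ is a unit, so Lemma 1 applies over the residue field. It gives
$\chi\equiv0$ modulo $\Delta$, a contradiction.\qed

\head{From KP to self-dual fields.}
Call a quantity on $N$ {\it local} if it is a holomorphic function of
$(x,y,t,s)$ and of finitely many derivatives of $f$. A {\it local ansatz}
consists of local vector fields $L_j[f]$ that form a Lax system for all
solutions $f$ whose jets are near that of a given solution $f_0$. The original
coordinates $z^a,q,p$ may themselves be local quantities, so changes of
variables that depend on the solution are allowed. We need two conditions on
$L_j[f_0]$ at the base point.

(A) For each $\lambda\in\mathbb{CP}^1$, some $\bar L_j(\lambda)$ is nonzero.

(B) For some $\lambda$, the vectors $\bar L_1(\lambda),\bar L_2(\lambda)$ span
a plane other than $\langle\p_x,\p_y\rangle$.

We can now state the first main result.

\head{Theorem 1.} {\it Let a local ansatz satisfy (A) and (B), and let
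$f_\epsilon$ be any holomorphic family of KP solutions through $f_0$. For small
$\epsilon$ there are local diffeomorphisms $\phi_\epsilon$ of $N$, independent
of $\lambda$, such that
\begin{equation}\label{rigid}
\phi_\epsilon^*L_j[f_\epsilon]=L_j[f_0]\qquad\mbox{for all }j\mbox{ and }\lambda .
\end{equation}
Let $T[f]$ be a local tensor field invariant under the $L_j$, or a local
function for which the $L_jT$ are constants independent of $f$. Then also
$\phi_\epsilon^*T[f_\epsilon]=T[f_0]$.}

\proof By compactness of $\mathbb{CP}^1$, condition (A) holds throughout a
small polydisc $U$ in the variables $(x,y,t,s,\epsilon)$. Let $\F$ be the field
of fractions of $\mathcal O(U)[\lambda]$. Let $a_j$ be the first variation of
$L_j$ at $f_\epsilon$ in a direction $v$ with $\ell v=0$. By locality,
$a_j\in\M(\F)^r$ with $r=\dim N$. Varying $[L_i,L_j]=0$ gives
\[
[L_i,a_j]=[L_j,a_i].
\]
By (B) and Lemma 2, there is $\psi\in\M(\F)^r$ with $a_i=[L_i,\psi]$ for
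$i=1,2$. For $j>2$ we have
\[
[L_1,\,a_j-[L_j,\psi]\,]=[L_1,a_j]-[L_j,a_1]=0 ,
\]
so $a_j=[L_j,\psi]$ by Lemma 1.

At each point of $U\times\mathbb{CP}^1$ apply Lemma 3 to an $L_j$ supplied by
(A), using $\lambda^{-d_j}L_j$ near $\lambda=\infty$. The coefficients of
$\psi$ are thus holomorphic on $U\times\mathbb{CP}^1$. By Liouville's theorem
they do not depend on $\lambda$.

Now substitute $v=\p_\epsilon f_\epsilon$. We obtain a holomorphic vector field
$\psi_\epsilon$ on $N$ with $\p_\epsilon L_j=[L_j,\psi_\epsilon]$. Its flow
$\phi_\epsilon$ satisfies
\[
\p_\epsilon(\phi_\epsilon^*L_j)
=\phi_\epsilon^*(\p_\epsilon L_j+[\psi_\epsilon,L_j])=0,
\]
which proves (\ref{rigid}).

For the last claim fix $j$ and $\lambda$ with $\bar L\ne0$, where
$L=L_j(\lambda)$, and write $\mathcal L$ for the Lie derivative. Since
$\mathcal L_LT$ is zero or a fixed constant, its variation gives
\[
0=\mathcal L_L\delta T+\mathcal L_{[L,\psi]}T
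=\mathcal L_L(\delta T+\mathcal L_\psi T).
\]
By Lemma 1, $\delta T+\mathcal L_\psi T=0$. Hence
$\phi_\epsilon^*T[f_\epsilon]$ is independent of $\epsilon$.\qed

\head{Corollary 1.} {\it For a nondegenerate local ansatz, the SDYM fields
attached to the solutions $f_\epsilon$ are locally gauge equivalent in cases
(i) and (ii). In case (iii) the self-dual metrics are locally isometric.}

\proof The map $D_a\mapsto\bar D_a$ has a one-dimensional kernel in the span of
the $D_a$. The kernel contains none of the planes
$\langle L_1(\lambda),L_2(\lambda)\rangle$, which gives (A). Any two of these
planes are complementary, so the kernel lies in at most one of them. Two of the
others have two-dimensional images that together span all three directions.
This gives (B).

By Theorem 1, $\phi_\epsilon$ matches the four $D_a$. In case (iii) it
therefore matches the metrics. In cases (i) and (ii) it preserves the $z^a$,
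since $D_az^b=\delta_a^b$. It also preserves the Poisson bivector of $\Sigma$,
or the left-invariant vector fields of $G$, since these are invariant under the
$D_a$. Such a diffeomorphism is a gauge transformation.\qed

\head{From self-dual fields to KP.}
Theorem 1 leaves room for ans\"atze with auxiliary fields, such as
eigenfunctions, that are not local in $f$. It also says nothing about maps in
the opposite direction, like the one in [11]. The second main result deals with
both possibilities.

\head{Theorem 2.} {\it Let $P$ be an $r\times r$ second-order operator on $N$
whose second-order part is scalar, $g^{\mu\nu}\p_\mu\p_\nu$. Suppose the block
of $g^{\mu\nu}$ with indices $x,y,t$ has rank at least two at the base point.
Fix $\C^r$-valued functions $e_1,\dots,e_m$ on $N$ and a scalar-valued linear
differential operator $E$. Then there is a differential operator $H$ in
$x,y,t$, with meromorphic coefficients and with symbol not divisible by
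$\kappa$, such that $Hv=0$ whenever
\begin{equation}\label{fin}
\chi=\sum_\alpha e_\alpha(x,y,t,s)\,b_\alpha(x,y,t),\qquad P\chi=0,\qquad
v=(E\chi)|_{s=0}.
\end{equation}}

\proof Let $\F$ be the field of meromorphic germs in $x,y,t$, and expand
everything in powers of $s$. After recombining the $b_\alpha$, we may assume
that the $e_\alpha\in\F[[s]]^r$ are linearly independent over $\F$. Let
\[
\mathbb K={\rm Frac}\bigl(\F[\xi,\eta,\omega]/(\kappa)\bigr)=\F(\xi,\eta),
\qquad \omega=\frac{\xi^4+3\eta^2}{4\xi}.
\]
The symbol $\hat P$ of $P$ is a polynomial in $\xi,\eta,\omega$ whose
coefficients are operators in $s$.

{\it Step 1: $\hat P$ is injective on $\F[[s]]^r\otimes_\F\mathbb K$.}
Suppose first that one of $g^{tt},g^{ty},g^{yy},g^{tx}$ is not identically
zero. Then $\hat P$ is one of the scalars
\[
g^{tt}\omega^2,\qquad 2g^{ty}\omega\eta,\qquad g^{yy}\eta^2+2g^{tx}\xi\omega .
\]
It is a nonzero element of the domain $\mathbb K[[s]]$, because $\eta^2$ and
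$\xi\omega$ are linearly independent over $\F$ in $\mathbb K$. So it is
injective.

Otherwise the rank condition forces $g^{xy}\ne0$, and
\[
\hat P=2g^{xy}\xi\eta+\omega Y,
\]
where $Y$ is an $\F$-linear operator in $s$. Put $Z=-(2g^{xy})^{-1}Y$, acting
on $({\rm Frac}\,\F[[s]])^r$. A nonzero element $e$ of the kernel of $\hat P$
would satisfy
\[
Ze=\rho e,\qquad \rho=\frac{\xi\eta}{\omega}=\frac{4\xi^2\eta}{\xi^4+3\eta^2}.
\]
Write $e$ as a finite sum $\sum_i\varepsilon_i\otimes c_i$, with the
$\varepsilon_i$ linearly independent over $\F$ and $c_i\in\mathbb K$. Apply to
$Ze=\rho e$ an $\F$-linear functional dual to $\varepsilon_i$. This shows that
$\rho c_i$ lies in the $\F$-span of the $c$'s. Multiplication by $\rho$ thus
preserves a nonzero finite-dimensional $\F$-subspace of $\mathbb K$, so $\rho$
is algebraic over $\F$. But $\rho$ is a nonconstant rational function of $\xi$
and $\eta$. This contradiction completes Step 1.

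{\it Step 2: a square system.}
Each Taylor coefficient in $s$ of each component of $P\chi=0$ is a linear
differential equation for $b_1,\dots,b_m$. Its part of the same weight as $P$
is the corresponding coefficient of $\sum_\alpha(\hat Pe_\alpha)b_\alpha$. By
Step 1, the $\hat Pe_\alpha$ are linearly independent over $\mathbb K$. We can
therefore select $m$ of these equations, $Qb=0$, whose matrix of symbols has a
determinant $h$ not divisible by $\kappa$. Let $\nu$ be the weight of $h$.

{\it Step 3: elimination.}
Let $\D=\F[\p_x,\p_y,\p_t]$, and let $\D_k$ be the operators of weight at most
$k$. Let $\N$ be the $\D$-module with generators $b_\alpha$ and relations
$Qb=0$, filtered by $\N_k=\sum_\alpha\D_kb_\alpha$. By Cramer's rule, $h$
annihilates ${\rm gr}\,\N$. An operator $H_0$ with symbol $h$ therefore maps
$\N_k$ into $\N_{k+\nu-1}$.

The expression $v$ in (\ref{fin}) defines an element of some $\N_{k_0}$. The
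graded module of the filtration $\D v\cap\N_k$ is a submodule of
${\rm gr}\,\N$, so it is finitely generated over $\F[\xi,\eta,\omega]$. Lift a
finite set of generators to elements $C_iv$, with all $C_i\in\D_c$. Induction
on $k$ gives $\D v\cap\N_k\subset\D_{k+c}v$. Consequently
\[
H_0^jv\in\D_{k_0+c+j(\nu-1)}\,v .
\]
For $j>k_0+c$ this says that $H_0^jv=H'v$, with $H'$ of weight less than
$j\nu$. The operator $H=H_0^j-H'$ annihilates $v$. Its symbol is $h^j$, which
is not divisible by the prime $\kappa$.\qed

The operator $H$ removes almost all solutions of $\ell v=0$. For $\ell v=0$
alone, the number of free Taylor coefficients of weight at most $k$ is the
number of $v_{ijl}$ of such weight, which grows like $k^2/3$. Now add $Hv=0$.
At a generic point the symbols of the differential consequences include the
ideal $(\kappa,h^j)$. Its generators are coprime, so the quotient has Hilbert
series
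\[
\frac{(1-\zeta^4)(1-\zeta^{j\nu})}{(1-\zeta)(1-\zeta^2)(1-\zeta^3)},
\]
whose coefficients are bounded. Only $O(k)$ free Taylor coefficients remain, as
for finitely many functions of one variable. We call a set of deformations
{\it thin} if all its members satisfy one such equation $Hv=0$.

To apply the theorem, let $\Theta$ denote either Plebanski's $\Omega$ or the
potential $K$ of the SDYM equations in light-cone gauge,
\begin{equation}\label{lez}
\p_1\p_4K-\p_2\p_3K+[\p_2K,\p_4K]=0 ,
\end{equation}
where the bracket is a commutator of matrices or the Poisson bracket.

A {\it finite reduction} expresses $\Theta$ and the original coordinates as
functions of $(x,y,t,s)$ and of finitely many derivatives of finitely many
fields $w^\alpha(x,y,t)$. These fields may be subject to any equations which
ensure that $\Theta$ is a solution. The reduction {\it yields KP solutions} if
$u$ and $x,y,t$ are functions of the original coordinates and of finitely many
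derivatives of $\Theta$, and $u$ solves (\ref{kp}). Some finiteness is needed,
since any function of three variables can be prescribed as a Cauchy datum for
(\ref{pleb}).

\head{Corollary 2.} {\it Let a nondegenerate finite reduction of (\ref{pleb})
or (\ref{lez}) yield KP solutions. At every solution of the reduced system, the
first-order deformations of $u$ that it produces form a thin set.}

\proof Let $\chi$ be the variation of $\Theta$ at fixed original coordinates.
It has the form (\ref{fin}), the $b_\alpha$ being derivatives of the variations
of the $w^\alpha$. The variation of $u$ at fixed $x,y,t$ is $E\chi$ for a
linear differential operator $E$. Both linearized equations read $P\chi=0$ with
\[
P=D_1D_4-D_3D_2 ,
\]
where for (\ref{lez}) we take $D_1=\p_1+[\p_2K,\cdot\,]$, $D_2=\p_2$,
$D_3=\p_3+[\p_4K,\cdot\,]$ and $D_4=\p_4$. By nondegeneracy, the $x,y,t$ block
of $g^{\mu\nu}$ is the restriction of a nondegenerate quadratic form on $\C^4$
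to a hyperplane. It has rank at least two, so Theorem 2 applies.\qed

In [11], for example, $K$ obeys $K_{xt}-K_{yy}=[K_x,K_y]$ and $u$ is a multiple
of $\p_xK_{11}$. Corollary 2 shows that a constraint on $u$ is forced there,
and that it persists for $GL(n)$ with any $n$. For finite-dimensional groups we
can also dispense with the light-cone gauge.

\head{Corollary 3.} {\it Let $G$ be finite-dimensional. Consider either a
reduction of the SDYM equations by a nowhere vanishing conformal Killing
vector, or a reduction by translations, in any dimension, of equations that
imply the Yang-Mills equations. In the second case assume that the metric has
rank at least two on $\langle dx,dy,dt\rangle$. If a gauge-invariant
differential expression $u$ in the reduced fields solves KP, its first-order
deformations form a thin set.}

\proof In the first case choose an invariant metric in the conformal class. The
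rank condition then holds automatically. In both cases use an invariant gauge,
so that the variation $a$ of the connection depends only on $x,y,t$. By the
Cauchy-Kovalevskaya theorem we can solve $d_A^*d_A\psi=d_A^*a$ with $\psi$
depending only on $x,y,t$. Replacing $a$ by $a-d_A\psi$ does not change the
variation of $u$, and gives $d_A^*a=0$. The linearized Yang-Mills equation
becomes
\[
(d_A^*d_A+d_Ad_A^*)a+(\mbox{terms of order zero})=0 .
\]
Its second-order part is scalar. Apply Theorem 2 with no variables $s$.\qed

\head{Sharpness.}
The following reduction is a form of the known constructions [6--9]. We include
it to show which hypotheses carry the obstruction. Take $x,p$ as coordinates on
$\Sigma$, and use the Moyal bracket
\[
\{a,b\}_\hbar=a_pb_x-a_xb_p+\tfrac{\hbar^2}{24}
(a_{ppp}b_{xxx}-3a_{ppx}b_{xxp}+3a_{pxx}b_{xpp}-a_{xxx}b_{ppp})+\cdots .
\]
Put $y=z^1-\frac32z^4$, $t=z^3$ and $u=2f_{xx}$, and choose the potentials
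\begin{equation}\label{moy}
A_1=-p^2-u,\quad A_2=-2p,\quad A_3=-p^3-\tfrac32up-\tfrac32f_{xy},\quad
A_4=-\tfrac32p^2 .
\end{equation}
The curvature $F_{ab}=\p_aA_b-\p_bA_a+\{A_a,A_b\}_\hbar$ has the components
\[
F_{24}=0,\qquad F_{14}=-F_{23}=-\tfrac32u_y-3pu_x,\qquad F_{12}=-2u_x,
\]
\[
F_{13}=\tfrac12\p_x\bigl(4f_{xt}-\hbar^2f_{xxxx}-6f_{xx}^2-3f_{yy}\bigr).
\]
So (\ref{sd}) holds for every solution of KP when $\hbar=1$, and for every
solution of dispersionless KP when $\hbar=0$. The field is flat for $f=0$ and
has noncentral curvature when $u_{xx}\ne0$. Moreover, $u_x$ is read off from
$F_{12}$ with no constraint.

At $\hbar=0$ this is a nondegenerate local $SU^*(\infty)$ ansatz, so the
theorems fail without the dispersive term. At $\hbar=1$ it shows that they fail
for the Moyal algebra, whose elements do not act as vector fields. The KdV
reduction [5] shows that they fail without the variable $y$.

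\section{Conclusion: the supersymmetric case and $W$ gravity}

Extended supersymmetric SDYM theory, including the $N=4$ theory associated with
the open $N=2$ string, is described on chiral superspace by even and odd Lax
operators that supercommute. In light-cone gauge it is equation (\ref{lez}) for
a superfield $K$ [16]. Likewise, the super-Plebanski equation of [1] is
(\ref{pleb}) for a superfield. Both theorems carry over.

\head{Corollary 4.} {\it Theorem 1 holds when the manifold $N$ has odd
coordinates and there are additional odd Lax operators, with (A) and (B)
imposed on the bodies of the even ones. Corollary 2 holds when $\Omega$ or $K$
is a superfield.}

\proof Let $I$ be the nilpotent ideal generated by the odd coordinates and any
odd parameters. An even $L_j$ preserves the filtration of tensor fields by
powers of $I$. On each graded piece it acts as an operator (\ref{nabla}), with
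$X$ the body of $L_j$. Lemmas 1--3 follow by applying them to these finitely
many pieces in turn. In the proof of Theorem 1, the odd Lax operators are
treated like the $L_j$ with $j>2$.

For the second claim, expand $\chi$ by degree in $I$ and give each degree its
own functions $b_\alpha$. The operator $P$ is block triangular, and each
diagonal block satisfies the hypothesis of Theorem 2. Step 2 gives a square
system in each degree, with sources from lower degrees. The resulting module is
an iterated extension of modules to which Step 3 applies. Hence each of its
elements is annihilated by a product of operators whose symbols are not
divisible by $\kappa$. The symbol of the product is not divisible by $\kappa$
either.\qed

In particular, consider a super-KP system that contains KP as the sector in
which its other fields vanish. No local ansatz satisfying (A) and (B) can embed
it faithfully in these theories, because the whole KP sector is locally mapped
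into one gauge orbit. The same holds for every generalized self-duality
equation in $3+3$ dimensions that is a Lax system in our sense.

The interpretation of $W$ gravity in [1] rests on transporting the $W_\infty$
symmetry of KP to reduced $SU^*(\infty)$ instantons by diffeomorphisms. By
Corollary 1, a nondegenerate local correspondence makes every deformation of a
KP solution act trivially on the instanton moduli. By Corollary 2, a
nondegenerate finite reduction sees only a thin set of these deformations. The
interpretation therefore cannot be realized in either way for the full KP
equation. Formula (\ref{moy}) shows what a correspondence without constraints
looks like: it joins $SU^*(\infty)$ instantons to dispersionless KP, and Moyal
instantons to KP itself.

Our results concern holomorphic local ans\"atze and finite reductions under the
stated rank conditions. They do not cover degenerate reductions or
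correspondences given by integral transforms with infinitely many auxiliary
fields. Theorem 2 is a statement about first-order deformations at each
solution. We make no claim about the relation, suggested in [1], between
six-dimensional moduli spaces and the geometry of $N=2$ strings.

\vspace{7mm}
\centerline{REFERENCES}
\vspace{3mm}

\begin{enumerate}\itemsep=1pt
\item C. Castro, ``W gravity, $N=2$ strings and $2+2$ $SU^*(\infty)$
Yang-Mills instantons'', hep-th/9308102.
\item C. Castro, ``The KP equation from Plebanski and $SU(\infty)$ self-dual
Yang-Mills'', hep-th/9308101.
\item A. Das, Z. Khviengia and E. Sezgin, Phys. Lett. {\bf B 289} (1992) 347.
\item R.S. Ward, Phil. Trans. R. Soc. {\bf A 315} (1985) 451; Nucl. Phys.
{\bf B 236} (1984) 381.
\item L.J. Mason and G.A.J. Sparling, Phys. Lett. {\bf A 137} (1989) 29.
\item M. Dunajski, L.J. Mason and P. Tod, J. Geom. Phys. {\bf 37} (2001) 63.
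\item L.J. Mason and N.M.J. Woodhouse, {\it Integrability, Self-Duality, and
Twistor Theory}, Oxford University Press (1996).
\item M.J. Ablowitz, S. Chakravarty and L.A. Takhtajan, Commun. Math. Phys.
{\bf 158} (1993) 289.
\item I.A.B. Strachan, ``The Moyal bracket and the dispersionless limit of the
KP hierarchy'', hep-th/9410048; ``A geometry for multidimensional integrable
systems'', hep-th/9604142.
\item R. Bittleston, S. Heuveline, S. Raghavendran and D. Skinner,
``Non-commutative gauge theory at the beach'', arXiv:2509.20643.
\item S. Li, K. Maruno and D.-J. Zhang, ``A unified approach to the AKNS, DNLS,
KP and mKP hierarchies in the anti-self-dual Yang-Mills reduction'',
arXiv:2603.23060.
\item D.M.J. Calderbank and B. Kruglikov, ``Integrability via geometry:
dispersionless differential equations in three and four dimensions'',
arXiv:1612.02753.
\item A.M. Vinogradov, J. Math. Anal. Appl. {\bf 100} (1984) 1 and 41;
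M. Marvan, ``On zero-curvature representations of partial differential
equations'', in {\it Differential Geometry and Its Applications} (Opava, 1992).
\item J.-E. Bj\"ork, {\it Rings of Differential Operators}, North-Holland
(1979).
\item J.F. Plebanski, J. Math. Phys. {\bf 16} (1975) 2395.
\item W. Siegel, ``The $N=2(4)$ string is self-dual $N=4$ Yang-Mills'',
hep-th/9205075.
\end{enumerate}

\end{document}
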